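\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathptmx}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The first non-zero mod $2$ cohomology of $\GL_n(\bbF_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In each positive degree, the mod $2$ cohomology of $\GL_n(\bbF_2)$ vanishes once $n$ is large~\cite{Quillen}. For $n\geqslant2$, let $d(n)$ be the smallest $d>0$ with $\rmH^d(\GL_n(\bbF_2);\bbF_2)\neq0$. Maazen~\cite{Maazen} proved $d(n)\geqslant n/2$, and Galatius, Kupers, and Randal-Williams~\cite[Cor.~C]{GKRW} improved this to
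\begin{equation}\label{eq:GKRW}
d(n)\geqslant 2n/3-1.
\end{equation}
In the other direction, Lahtinen and Sprehn~\cite{LS} found a non-zero class of degree less than $2n$ for every $n$. Szymik~\cite{Szymik} showed that $\rmH^3(\GL_6(\bbF_2);\bbF_2)\neq0$, so that~\eqref{eq:GKRW} is an equality for $n=6$; this answered the last case of a question about the classes of Milgram and Priddy~\cite{MP}. Recently, Wang~\cite[Thm.~1.1]{Wang} proved that the slope $2/3$ is optimal. For all $k\geqslant0$, she constructed non-zero homology classes with rank and degree
\begin{equation}\label{eq:Wang}
(12k+2,8k+1),\quad(12k+4,8k+2),\quad(12k+6,8k+3),\quad(12k+11,8k+7).
\end{equation}
This gives $d(n)$ in four residue classes modulo $12$. Here we determine $d(n)$ for every $n$ but one.

\begin{theorem}\label{thm:main}
Let $n=12k+r$ with $k\geqslant0$ and $2\leqslant r\leqslant13$. If $n\neq7$, then $d(n)=8k+\delta_r$, where $\delta_r$ is as follows.
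\begin{center}
\begin{tabular}{|c|cccccccccccc|}\hline
$r$&$2$&$3$&$4$&$5$&$6$&$7$&$8$&$9$&$10$&$11$&$12$&$13$\\ \hline
$\delta_r$&$1$&$2$&$2$&$3$&$3$&$6$&$6$&$7$&$7$&$7$&$9$&$9$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

We do not settle the case $n=7$. We show that $d(7)$ is $5$ or $6$, and that $\rmH_5(\GL_7(\bbF_2);\bbF_2)$ is spanned by one explicit class, but we cannot tell whether that class is zero.

In particular, we obtain all the groups on the line given by~\eqref{eq:GKRW}. Szymik's group is the case $m=2$, and the non-vanishing for larger $m$ is Wang's.

\begin{corollary}\label{cor:line}
The group $\rmH^{2m-1}(\GL_{3m}(\bbF_2);\bbF_2)$ has dimension $1$ if $m\equiv2$ mod $4$, and is zero for all other $m\geqslant1$.
\end{corollary}

The table follows the upper edge of the Adams spectral sequence for the sphere, and the proof explains why. The underlying set of a vector space defines a stable map from $\mathrm{B}\GL_n(\bbF_2)$ to the sphere, and we show that its image on homotopy groups decreases with $n$. An algebraic version gives a ring homomorphism from the homology of the groups $\GL_n(\bbF_2)$ to the cohomology of the Steenrod algebra. These two maps provide the new non-zero classes. The vanishing results use the cellular methods of~\cite{cells,GKRW} and Wang's description of the homology for $n\leqslant6$ and $d\leqslant4$. That description rests in part on machine computations; we need no others.

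Section~\ref{sec:strategy} sets up these three tools, and Section~\ref{sec:computations} applies them. Coefficients are in $\bbF_2$ unless we say otherwise, and spectra are localized at $2$.

\section{The strategy}\label{sec:strategy}

Write $H_{n,d}=\rmH_d(\GL_n(\bbF_2))$, and call $\eps=3d-2n$ the \emph{excess} of the bidegree $(n,d)$. By~\eqref{eq:GKRW}, we have $H_{n,d}=0$ if $d>0$ and $\eps\leqslant-4$.

\subsection{Cells and periodicity}

Block sum makes the chains on the spaces $\mathrm{B}\GL_n(\bbF_2)$ into a graded $E_\infty$-algebra $R$ with homology $H_{*,*}$. Let $\sigma$ generate $H_{1,0}$. Using the Dyer--Lashof operations, put
\[
a=Q^1\sigma,\qquad b=Q^2\sigma,\qquad c=Q^2a+ab.
\]

\begin{proposition}{\bf(Wang~\cite[Sec.~2]{Wang})}\label{prop:Wang}
For $n\leqslant6$ and $d\leqslant3$, the homology is generated, under products and Dyer--Lashof operations, by $\sigma$ and two classes $\nu_1,\nu_2\in H_{3,3}$, subject only to
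\[
\sigma a=\sigma^2b=\sigma Q^3\sigma=\sigma\nu_1=\sigma\nu_2=0.
\]
For $n\leqslant6$ and $d=4$ it is generated by $\sigma$ alone. We have the following bases.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$(n,d)$&$(3,2)$&$(4,2)$&$(4,3)$&$(5,3)$&$(6,3)$&$(5,4)$&$(6,4)$\\ \hline
\text{\upshape basis}&$\sigma b$&$a^2$&$c,\ ab$&$\sigma c$&$a^3$&$\sigma b^2$&$a^2b$\\ \hline
\end{tabular}
\end{center}
\end{proposition}

Apply $Q^2$, $Q^3$ and $Q^4$ to $\sigma a=0$, and use the Cartan formula and the Adem relations $Q^3Q^1=0$ and $Q^4Q^1=Q^3Q^2$. This gives
\begin{equation}\label{eq:relations}
\sigma^2c=a^3,\qquad ac=0,\qquad\sigma^3Q^3b=\sigma bc,\qquad\text{and hence}\qquad a^3b=0.
\end{equation}

\begin{lemma}\label{lem:cells}
The algebra $R$ has a CW approximation with the following cells: $\sigma$, a cell $\rho$ of bidegree $(3,2)$ attached along $\sigma a$, a cell $x$ of bidegree $(4,3)$ attached along $\sigma^2b$, and further cells, all with $d\geqslant n-1$ and $\eps\geqslant3$.
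\end{lemma}

\begin{proof}
Let $B\to R$ have cells $\sigma,\nu_1,\nu_2$ and one cell for each of the five relations in Proposition~\ref{prop:Wang}. These cells are as required. For $n\leqslant5$ and $d\leqslant3$, the only monomials that involve a relation cell are $\sigma^j\rho$, $a\rho$ and $\sigma^jx$, and their boundaries are linearly independent. So, in this range, the homology of $B$ is generated by $\sigma,\nu_1,\nu_2$. Proposition~\ref{prop:Wang} then gives $\rmH_{n,d}(R,B)=0$ for $n\leqslant5$ and $d\leqslant4$.

By the Hurewicz theorem~\cite[Sec.~11]{cells}, the relative $E_\infty$-homology vanishes there as well. It also vanishes for $d<n-1$, because that of $R$ does~\cite{GKRW}. By~\cite[Thm.~11.21]{cells}, we can complete $B$ using cells with $d\geqslant\max(5,n-1)$, and these have $\eps\geqslant3$.
\end{proof}

Consider the $R$-modules $M=R/\sigma$ and $Y=M/a$. The second is the analogue of a complex studied by Davis and Mahowald~\cite{DM}. Their homology groups fit into exact sequences
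\begin{gather*}
H_{n-1,d}\overset{\sigma}{\to}H_{n,d}\to M_{n,d}\overset{\partial}{\to}H_{n-1,d-1}\overset{\sigma}{\to}H_{n,d-1},\\
M_{n-2,d-1}\overset{a}{\to}M_{n,d}\to Y_{n,d}\to M_{n-2,d-2}\overset{a}{\to}M_{n,d-1}.
\end{gather*}
We use the same letter for a class in $H_{*,*}$ and for its image in $M$. Our vanishing results all come from the following observation.
\begin{equation}\label{eq:vanish}
\text{If $\partial M_{n,d}=0$ and $H_{n,d-1}=0$, then $H_{n-1,d-1}=0$.}
\end{equation}

Part (i) of the next result comes from the argument for~\cite[Thm.~B]{GKRW}. A self-map of the same bidegree as $\psi$ appears in~\cite{Wang}, building on~\cite{RW}. What we need is its surjectivity.

\begin{proposition}\label{prop:period}
\begin{enumerate}
\item[(i)] If $\eps\leqslant-3$, then $M_{n,d}=0$. If $\eps=-2$, then $\dim M_{n,d}\leqslant1$, and $M_{n,d}=0$ unless $n\equiv4,7$ mod $12$.
\item[(ii)] If $\eps<0$, then $Y_{n,d}=0$. If $\eps=0$, then $\dim Y_{n,d}\leqslant1$. If $\eps=1$ and $n\geqslant7$, then $Y_{n,d}$ is a quotient of $Y_{n-3,d-2}$.
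\item[(iii)] There is a class $\xi\in M_{4,3}$ with $\partial\xi=\sigma b$ and $a\xi=0$, and an $R$-linear self-map $\chi$ of $M$ with $\chi(1)=\xi$. The images of $c^2$, $c\xi$ and $\chi(\xi)$ span a subspace of $Y_{8,6}$ of codimension at most $1$.
\item[(iv)] There is an $R$-linear self-map $\psi$ of $M$ of bidegree $(12,8)$ that maps onto $M_{n,d}$ whenever $n>15+4\eps$, and also for $(n,d)=(20,14)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $\sigma$ weight $0$, give $\rho$ weight $1$, and give each other cell of dimension $d$ weight $3d$. This defines a filtration $F_*$ of $R$. The first page of its spectral sequence is the polynomial ring $P$ on the admissible Dyer--Lashof operations on the cells. Its generators of excess at most $2$ can be taken to be
\[
\sigma\ (\eps=-2),\qquad a\ (\eps=-1),\qquad\rho\ (\eps=0),\qquad c,\,x\ (\eps=1),\qquad b\ (\eps=2).
\]
Every generator of excess $\eps\geqslant2$ has rank at most $2\eps$. This follows from Lemma~\ref{lem:cells}, since a non-squaring operation sends rank $n$ and excess $\eps$ to rank $2n$ and excess at least $2\eps+3$. The first pages for $M$ and $Y$ are $P/(\sigma)$ and $P/(\sigma,a)$. A filtered $R$-linear self-map acts on them as multiplication by the image of $1$.

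(i) We have $d^1\rho=\sigma a$ and $d^2(\rho^2)=Q^2(\sigma a)=\sigma^2c+a^3$; see~\cite[Thm.~16.8]{cells}. The generators $Q^s\rho$ with $s\geqslant3$ survive to the second page, and $d^2$ sends them into weight $0$. All the other generators survive to the third page. So $d^1=0$ for $M$. If we filter once more, by the number of factors $Q^s\rho$ with $s\geqslant3$, all that remains of $d^2$ is $\rho^2\mapsto a^3$. Hence the third page for $M$ is bounded by the span of the monomials
\begin{equation}\label{eq:monomials}
a^i\rho^jm\qquad(i\leqslant2,\quad j\equiv0,1\text{ mod }4),
\end{equation}
where $m$ is a monomial in the generators of positive excess. This proves (i). The same analysis applies to the subalgebra $A$ with cells $\sigma$ and $\rho$.

(ii) The first two claims hold on the first page. The element $\rho$ lifts to a class in $F_1Y$. The obstructions to extending this class to a filtered self-map of $Y$ lie in the homology of $F_1Y$ in bidegrees $(4,2)$, $(5,3)$ and $(6,4)$. They vanish, since the only monomial in these bidegrees is $\rho^2$, of weight $2$. The cofibre of the self-map has first page $P/(\sigma,a,\rho)$, which in excess $1$ is concentrated in rank $4$.

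(iii) The cell $x$ defines a class $\xi$ in $F_9M$ with $\partial\xi=\sigma b$. Since $\partial(a\xi)=0$, the class $a\xi$ is a multiple of $a^2b$. After adding $ab$ to $\xi$ if necessary, we have $a\xi=0$.

The homology of $F_9M$ in bidegree $(5,3)$ is spanned by $a\rho$, with $\partial(a\rho)=a^2\neq0$. As $\partial(\sigma\xi)=0$, it follows that $\sigma\xi=0$ there. So $\xi$ extends to a filtered self-map $\chi$, which acts as $x$ on the first page. The first page for $Y_{8,6}$ has the basis $\rho^2b,\,c^2,\,cx,\,x^2$. The last three elements are the leading terms of $c^2$, $c\xi$ and $\chi(\xi)$.

(iv) By~\eqref{eq:monomials}, the homology of $A/\sigma$ vanishes in bidegrees $(12,7)$ and $(13,8)$. In ranks $12$ and $13$, all of $A$ lies in $F_4$. So $\rho^4$ is a permanent cycle for $A/\sigma$, and it extends to a self-map that raises the filtration by $4$. Base change to $R$ gives $\psi$. The homology of $M/\psi$ is bounded by the monomials~\eqref{eq:monomials} with $j\leqslant1$. If such a monomial has excess $\eps$, then $m$ has excess $\eps+i$ and rank at most $4(\eps+i)$. Thus
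\[
n\leqslant2i+3+4(\eps+i)\leqslant15+4\eps.
\]
In bidegree $(20,14)$, this forces $i=2$, so that $m$ has excess $4$ and rank at least $13$. A factor of $m$ other than $c$ or $x$ would limit its rank to $12$. So only the monomials $a^2c^sx^{4-s}$ remain. They are the leading terms of the classes $a^2c^s\chi^{4-s}(1)$, which are zero because $ac=0$ and $a\xi=0$. Therefore $M/\psi$ has no homology in any of the stated bidegrees.
\end{proof}

\subsection{Counting vectors}

Let $\bfR$ be the graded $E_\infty$-ring spectrum with $\bfR(n)=\Sigma^\infty_+\mathrm{B}\GL_n(\bbF_2)$. It splits as $\bfR(n)=\bbS\vee X_n$, and the reduced summands $X_n$ form an ideal $X$. Passing to underlying sets turns direct sums into cartesian products, and so defines an $E_\infty$-ring map
\[
e\colon\bfR\longrightarrow\bbS
\]
with $e(\sigma)=2$. Let $e_n$ be its restriction to $X_n$. The map $e_2$ is the one studied by Kahn and Priddy~\cite{KP}.

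\begin{proposition}\label{prop:descent}
For $n\geqslant2$, the map $e_{n+1}$ factors through $e_n$. Consequently, if $e_N$ is non-zero on $\pi_d$, then $d(n)\leqslant d$ for all $2\leqslant n\leqslant N$.
\end{proposition}

Lahtinen and Sprehn~\cite[Sec.~3]{LS} have a similar monotonicity result for their cohomology classes, which they prove by parabolic induction.

\begin{proof}
Let $G$ be a finite group. A finite $G$-set $Z$ has a class $[Z]$ in the ring $\pi^0(\mathrm{B}G_+)$. Let $J_n$ be the subgroup of classes that factor through $e_n$. It contains $\bar V=[V]-2^n$ for every $n$-dimensional $\bbF_2G$-module $V$. These subgroups are preserved by transfers. Since $e$ is a ring map, we have $2J_n\subseteq J_{n+1}$ and $J_mJ_n\subseteq J_{m+n}$.

We prove by induction on $n$ that $\bar V\in J_n$ if $\dim V=n+1$. For the tautological module, this is the first claim. By the transfer, we may assume that $G$ is a $2$-group. Then $V$ has a submodule $U$ of codimension $2$. The three hyperplanes $K\supset U$ form a $G$-set $\mathrm{pt}\sqcup Z$ with $|Z|=2$. A vector lies in all three if it is in $U$, and in exactly one otherwise. Hence
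\[
[V]=\Big[\coprod_KK\Big]-[Z][U].
\]
By transfer from the stabilizers of the hyperplanes, the first term is congruent to $2^n(1+[Z])$ modulo $J_n$. With $z=[Z]-2$, we obtain
\[
\bar V\equiv2^{n-1}z-2\bar U-z\bar U\quad\text{mod }J_n.
\]
The module $W=\bbF_2[Z]$ has $\bar W=z$, so $z\in J_2$. Thus the first two terms lie in $J_n$, and it remains to treat $z\bar U$.

If $n=2$, then $\bar U=0$. If $n=3$, then $\bar U=z'=[Z']-2$ for another two-element $G$-set $Z'$. Let $\lambda,\lambda'\colon G\to\bbF_2$ classify $Z$ and $Z'$. Let $V'$ have basis $v_0,v_1,v_2$, with $v_1,v_2$ fixed and $gv_0=v_0+\lambda(g)v_1+\lambda'(g)v_2$. It consists of four fixed points and a copy of $Z\times Z'$. So $\bar V'=zz'+2z+2z'$, and $zz'\in J_3$. If $n\geqslant4$, then $\bar U\in J_{n-2}$ by induction, and $z\bar U\in J_2J_{n-2}\subseteq J_n$.

The second claim follows because $\pi_dX_n\neq0$ implies $d(n)\leqslant d$, by the Hurewicz theorem.
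\end{proof}

\subsection{The Steenrod algebra}

Let $\calA$ be the Steenrod algebra. The next construction is an equivariant form of Singer's algebraic transfer~\cite{Singer}. Wang~\cite{Wang} obtained a map to the cohomology of the subalgebra $\calA(1)$ by a different method, but that target does not see the classes we need.

\begin{proposition}\label{prop:transfer}
There is a map of graded $E_\infty$-algebras that induces
\[
t\colon H_{n,d}\longrightarrow\Ext_\calA^{n-d,n}(\bbF_2,\bbF_2),
\]
with $t(\sigma)=h_0$, $t(a)=h_1$, $t(c)=h_2$ and $t(Q^4Q^2a)=h_3$.
\end{proposition}

\begin{proof}
For a vector space $V$ of dimension $n$, let $S_V=\mathrm{Sym}(V)=\rmH^*(\mathrm{B}V^*)$. Steenrod operations extend to its localizations. Form the complex of $\calA$-modules
\[
C(V)=\bigotimes_{0\neq u\in V}\big(S_V\to S_V[u^{-1}]\big),
\]
with the tensor product taken over $S_V$. It computes local cohomology at the origin. The projections $C(V\oplus W)\to C(V)\otimes C(W)$ are associative and symmetric quasi-isomorphisms. So $C$ is a symmetric monoidal functor from the groupoid of vector spaces to the derived $\infty$-category of graded $\calA$-modules. The augmentation $C(V)\to S_V\to\bbF_2$ is monoidal.

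The cohomology of $C(V)$ is concentrated in cohomological degree $n$. There it has internal degrees at most $-n$, and it is one-dimensional in internal degree $-n$. This line is an $\calA$-submodule, and its inclusion is natural and monoidal. As there are no signs in characteristic $2$, we obtain monoidal natural transformations
\[
\Sigma^{-n}\bbF_2[-n]\longrightarrow C(V)\longrightarrow\bbF_2
\]
whose source depends only on $n$. Their composite amounts to an $E_\infty$-map from $R$ to $\bigoplus_n\mathrm{RHom}_\calA(\Sigma^{-n}\bbF_2[-n],\bbF_2)$, which has the stated homology.

For $n=1$, the equation $\Sq^1(u^{-1})=1$ gives $t(\sigma)=h_0$. The Dyer--Lashof operations on the target are the Steenrod operations in $\Ext$~\cite{May}. The other formulas therefore follow from $\Sq^0h_i=h_{i+1}$ and $t(b)\in\Ext^{0,2}=0$.
\end{proof}

\section{The computations}\label{sec:computations}

\subsection{The third Milgram--Priddy class}

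As a first illustration, note that $t(a^3)=h_1^3\neq0$. Proposition~\ref{prop:transfer} thus gives a proof of Szymik's theorem that needs no machine.

\subsection{Vanishing in the first period}

\begin{proposition}\label{prop:first}
We have $\partial M_{n,d}=0$ in the bidegrees
\begin{equation}\label{eq:list}
\begin{gathered}
(4,2),\ (10,6),\ (13,8);\qquad(2,1),\ (8,5),\ (11,7);\\
(9,6);\qquad(10,7),\ (13,9);\qquad(20,14),
\end{gathered}
\end{equation}
which are grouped by increasing excess. Moreover, $H_{7,5}$ is spanned by $\sigma bc$, we have $H_{11,7}=\sigma^2H_{9,7}$, and $Y_{n,d}=0$ if $\eps=1$ and $n\geqslant7$.
\end{proposition}

\begin{proof}
We use Propositions~\ref{prop:Wang} and~\ref{prop:period} and the relations~\eqref{eq:relations} throughout.

\emph{Step 1: $\eps\leqslant0$.} The cases $(2,1)$ and $(4,2)$ are clear, and $M_{10,6}=M_{13,8}=0$. The map $Y_{9,6}\to M_{7,4}$ is onto, since $M_{9,5}=0$. Its target is non-zero, since $\sigma a^3=0$. So it is injective, and $M_{9,6}=aM_{7,5}$. As $Y$ vanishes in negative excess, we also have $M_{8,5}=aM_{6,4}$ and $M_{11,7}=aM_{9,6}$. Therefore
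\[
\partial M_{8,5}\subseteq aH_{5,3}=0,\qquad\partial M_{9,6}\subseteq aH_{6,4}=0,\qquad\partial M_{11,7}=0.
\]
By~\eqref{eq:vanish}, the groups $H_{9,5}$, $H_{12,7}$, $H_{10,6}$ and $H_{8,5}$ vanish.

\emph{Step 2: the group $H_{7,5}$.} The class $a^2b$ is non-zero in $M_{6,4}$, since $\sigma H_{5,4}=0$, and it is annihilated by $a$. So the map $Y_{8,6}\to M_{6,4}$ is non-zero, and Proposition~\ref{prop:period}(iii) gives
\begin{equation}\label{eq:M86}
M_{8,6}=aM_{6,5}+\mathrm{span}\{c^2,\ c\xi,\ \chi(\xi)\}.
\end{equation}
We have $\partial(aM_{6,5})\subseteq aH_{5,4}=0$ and $\partial(c\xi)=\sigma bc$. The map $\partial\chi$ extends $\sigma b$ over $M$, and $\partial\xi=\sigma b$. So $\partial\chi(\xi)$ lies in the Massey product $\langle\sigma b,\sigma,\sigma b\rangle$. By Hirsch's formula~\cite{Hirsch}, this product contains
\[
\sigma Q^3(\sigma b)=\sigma^3Q^3b+\sigma ab^2=\sigma bc.
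\]
Its indeterminacy $\sigma bH_{4,3}$ is spanned by the same class. Since $H_{8,5}=0$, we conclude that $H_{7,5}=\partial M_{8,6}$ is spanned by $\sigma bc$. It also follows that $M_{8,6}$ is spanned by $c\xi$ and the image of $H_{8,6}$.

\emph{Step 3: the module $Y$.} Since $H_{5,3}$ and $H_{7,5}$ are divisible by $\sigma$, the map $\partial$ is injective on $M_{5,3}$ and on $M_{7,5}$. Multiplication by $a$ is injective on $H_{4,2}$, hence on $M_{5,3}$. So $Y_{7,5}=M_{7,5}/aM_{5,4}$. The cell $\rho$ defines a class in $M_{3,2}$ with boundary $a$, and $\partial(ab\rho)=a^2b$ spans $H_{6,4}$. Hence $Y_{7,5}=0$. By Proposition~\ref{prop:period}(ii), the homology of $Y$ vanishes in excess $1$ for all $n\geqslant7$.

\emph{Step 4: $\eps=1$.} By Step 3, equation~\eqref{eq:M86} and $ac=a\xi=0$, we have
\[
M_{10,7}=aM_{8,6}=a^2M_{6,5}.
\]
As $\partial(b\xi)$ spans $H_{5,4}$, the group $M_{6,5}$ is spanned by $b\xi$ and the image of $H_{6,5}$. So $M_{10,7}$ is the image of $a^2H_{6,5}$. This shows that $\partial M_{10,7}=0$ and
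\begin{equation}\label{eq:H107}
H_{10,7}=\sigma H_{9,7}+a^2H_{6,5}.
\end{equation}
It follows that
\[
aH_{10,7}=a^3H_{6,5}=c\,\sigma^2H_{6,5}\subseteq cH_{8,5}=0.
\]
Since $M_{13,9}=aM_{11,8}$ by Step 3, we get $\partial M_{13,9}=0$.

By~\eqref{eq:vanish}, we have $H_{9,6}=0$. Together with $H_{8,5}=0$, this gives $M_{9,6}=0$, and so $M_{11,7}=0$. Now~\eqref{eq:H107} implies $H_{11,7}=\sigma H_{10,7}=\sigma^2H_{9,7}$.

\emph{Step 5: $\eps=2$.} The class $\partial\psi(1)$ lies in $H_{11,7}$, so it is $\sigma^2w$ for some $w$. For every $u\in H_{*,*}$, we then have
\begin{equation}\label{eq:propagate}
\partial\psi(u)=\sigma^2u\,w.
\end{equation}
This vanishes for $u\in H_{8,6}$, since $H_{10,6}=0$. By Step 3, the class $\psi(\xi)\in M_{16,11}$ is divisible by $a$, so $\psi(c\xi)=c\psi(\xi)=0$. As $M_{20,14}=\psi M_{8,6}$, the last sentence of Step 2 gives $\partial M_{20,14}=0$.
\end{proof}

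\subsection{Vanishing in general}

\begin{proposition}\label{prop:vanishing}
For all $k\geqslant0$, we have $H_{n+12k,d+8k}=0$ if $(n,d)$ is one of
\[
(3,1),\ (7,4),\ (8,5),\ (9,5),\ (9,6),\ (10,6),\ (12,7),\ (12,8),\ (13,8),\ (19,13).
\]
\end{proposition}

\begin{proof}
We show that $\partial M_{n,d}=0$ for every translate $(n,d)$ of a bidegree in~\eqref{eq:list} by a non-negative multiple of $(12,8)$, and that $H_{n-1,d-1}=0$ if $d>1$. We induct first on the excess and then on $k$.

For such $(n,d)$, the groups $H_{n+2,d}$ and, if $d>1$, $H_{n,d-1}$ vanish. If $\eps\leqslant-1$, this follows from~\eqref{eq:GKRW}. Otherwise, those of excess greater than $-4$ lie in translates of $(9,5)$, $(12,7)$, $(3,1)$, $(10,6)$, $(13,8)$ or $(8,5)$, and they vanish by the cases of smaller excess.

Suppose that $\partial M_{n,d}=0$. Then $M_{n,d}$ is the image of $H_{n,d}$, and $\sigma^2H_{n,d}=0$. By Proposition~\ref{prop:period}(iv), the map $\psi$ is onto $M_{n+12,d+8}$. So~\eqref{eq:propagate} gives $\partial M_{n+12,d+8}=0$. Proposition~\ref{prop:first} starts this induction, and~\eqref{eq:vanish} gives the vanishing of $H_{n-1,d-1}$.
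\end{proof}

\subsection{The image of $J$}

We now produce classes to which Proposition~\ref{prop:descent} applies. Let $e_{\mathbb{C}}$ denote Adams' complex $e$-invariant~\cite{AdamsJ}.

\begin{lemma}\label{lem:eta}
There is a class $\beta\in\pi_7X_{11}$ with $e_{\mathbb{C}}(e(\beta))=1/2$. There is also a class in $\pi_3X_4$ that $e$ maps to an odd multiple of the Hopf class $\nu$.
\end{lemma}

\begin{proof}
If $X_n$ is $(m-2)$-connected, then $\pi_mX_n\to ku_mX_n=\rmH_m(X_n;\bbZ)$ is onto. By~\eqref{eq:GKRW}, this applies to $(n,m)=(11,7)$ and $(4,3)$. The $e$-invariant of the image of a class under $e_n$ is the pairing of its $K$-homology class with the virtual permutation representation $\mathbb{C}[\bbF_2^n]-2^n$.

Let $G$ act freely on the unit sphere $S^m$ of a complex representation $W$ with trivial determinant, and let $V$ be an $n$-dimensional $\bbF_2G$-module. For the resulting map $S^m/G\to\mathrm{B}\GL_n(\bbF_2)$, the pairing is, up to sign,
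\begin{equation}\label{eq:eta}
\frac1{|G|}\sum_{g\neq1}\frac{|V^g|-|V|}{\det(1-g\,|\,W)}\quad\text{mod }\bbZ;
\end{equation}
see~\cite{APS}. For $G=\bbZ/4$, $m=3$ and $V=\bbF_2G$, this is $-17/4$. It has order $4$, which proves the second claim.

For the first, take $G=\langle g,j\mid g^8=1,\ j^2=g^4,\ jgj^{-1}=g^{-1}\rangle$, and let $W$ be twice a faithful two-dimensional representation. We use an endotrivial module as in~\cite{CT}, which we can write down directly. Let $L=\bbF_2[g]/(g+1)^7$, and let $j$ act by
\[
f(g)\longmapsto f(g^{-1})(1+g+g^3).
\]
This defines a $G$-module, because $(1+g+g^3)(1+g^{-1}+g^{-3})=g^4$ in $L$. Let $V_0$ be the kernel of the surjection $\bbF_2G\to L$ that sends $1$ to $1$. It has dimension $9$.

Over the centre $\langle g^4\rangle$, the module $L$ is the sum of a free module and a trivial line, and hence so is $V_0$. It follows that elements of order $4$ have Jordan type $(4,4,1)$ on $V_0$, and those of order $8$ have type $(8,1)$. So the elements of order $2$, $4$ and $8$ fix $32$, $8$ and $4$ vectors, respectively. The sums of $1/\det(1-g\,|\,W)$ over the elements of these orders are $1/16$, $10/4$ and $6$. For $V=V_0\oplus\bbF_2^2$, the value of~\eqref{eq:eta} is therefore
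\[
\frac4{16}\Big(-\frac{480}{16}-\frac{10\cdot504}4-6\cdot508\Big)=-\frac{2169}2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:J}
For all $k\geqslant0$, the map $e$ is non-zero on each of the groups
\[
\pi_{8k+1}X_{12k+2},\qquad\pi_{8k+2}X_{12k+4},\qquad\pi_{8k+7}X_{12k+11}.
\]
It is also non-zero on $\pi_6X_8$.
\end{proposition}

\begin{proof}
Let $i\colon\bfR\to\bfR/\sigma$ and $\partial\colon\bfR/\sigma\to\Sigma^{1,1}\bfR$ be the canonical maps. By Proposition~\ref{prop:vanishing}, the spectrum $X_{12}$ is $7$-connected. So $\sigma\beta=0$, and $\beta$ lifts to $\bfR/\sigma$. By Proposition~\ref{prop:period}(i), the rank $13$ part of $\bfR/\sigma$ is $8$-connected. So the lift extends to an $\bfR$-linear map
\[
\varphi\colon\Sigma^{12,8}\bfR/\sigma\longrightarrow\bfR/\sigma\qquad\text{with}\qquad\partial\varphi i=\beta.
\]
Base change along $e$ turns $\varphi$ into a map $\Phi\colon\Sigma^8\bbS/2\to\bbS/2$. Since $e_{\mathbb{C}}(\partial\Phi i)=1/2$, this map is an equivalence in $K$-theory, and hence in $KO$-theory~\cite[Sec.~12]{AdamsJ}.

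The class $\partial\varphi^{k+1}i$ is annihilated by $\sigma$, so it lies in the summand $\pi_{8k+7}X_{12k+11}$. Its image $\partial\Phi^{k+1}i$ is non-zero. Otherwise $\Phi^{k+1}i$ would factor through a torsion class in $\pi_*\bbS$, and would be zero in $K$-theory.

The class $a$ lifts to $\pi_1X_2$. It is represented by a matrix that permutes the four vectors by a transposition, so $e(a)=\eta$. As $\pi_1X_3=0$, it extends to a map $\tilde a\colon\Sigma^{2,1}\bfR/\sigma\to X$. Put
\[
\alpha_k=\tilde a\varphi^ki\in\pi_{8k+1}X_{12k+2}.
\]
The class $\Phi^ki$ generates $KO_{8k}(\bbS/2)=\bbZ/2$. So $e(\alpha_k)$ and $e(a\alpha_k)$ map to $\eta$ and $\eta^2$ times a generator of $KO_{8k}$, and both are non-zero.

Finally, the square of the second class in Lemma~\ref{lem:eta} maps to $\nu^2\neq0$.
\end{proof}

\subsection{Two more residue classes}

For ranks congruent to $7$ and $8$ modulo $12$, the image of $J$ misses the first non-zero degree, and we use the map $t$ instead.

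\begin{proposition}\label{prop:nu2}
We have $H_{12k+8,8k+6}\neq0$ for $k\geqslant0$, and $H_{12k+7,8k+6}\neq0$ for $k\geqslant1$.
\end{proposition}

\begin{proof}
Put $c_0=c$, and choose classes $c_k\in H_{12k+4,8k+3}$ inductively, with
\[
c_{k+1}\in\langle Q^4Q^2a,\ \sigma^4,\ c_k\rangle.
\]
These Massey products are defined, because $H_{12,7}=0$ and $H_{12k+8,8k+3}=0$. By Proposition~\ref{prop:transfer}, the class $t(c_{k+1})$ lies in $\langle h_3,h_0^4,t(c_k)\rangle$.

This bracket is Adams' periodicity operator. After restriction to the subalgebra $\calA(2)$, it becomes multiplication by the class $w_1\in\Ext^{4,12}_{\calA(2)}$; see~\cite{AdamsP}. The indeterminacy disappears, since $h_3$ restricts to zero and $\Ext^{4,12}_\calA=0$. So $t(cc_k)$ restricts to $w_1^kh_2^2$. This is non-zero, because the cohomology of $\calA(2)$ is free over $\bbF_2[w_1]$ and $h_2^2\neq0$ in it~\cite{SI}. Hence $cc_k\neq0$.

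Now let $k\geqslant1$. The class $c_k$ has excess $1$, so its image in $M$ is divisible by $a$, by Proposition~\ref{prop:first}. Since $ac=0$, the image of $cc_k$ in $M$ is zero. Thus $cc_k$ is $\sigma$ times a non-zero class in $H_{12k+7,8k+6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:line}]
Let $n=12k+r\neq7$. Every bidegree $(n,d)$ with $0<d<8k+\delta_r$ has excess at most $-4$ or appears in Proposition~\ref{prop:vanishing}. So $d(n)\geqslant8k+\delta_r$.

For $r=2,3,4,9,10,11,12,13$, the opposite inequality follows from Propositions~\ref{prop:descent} and~\ref{prop:J}; for the last two values we use the class of rank $12k+14$. For $r=7,8$, it is Proposition~\ref{prop:nu2}. For $r=6$, it follows from~\eqref{eq:Wang}. That class is divisible by $\sigma$, since $M_{12k+6,8k+3}=0$, and this settles $r=5$.

For $n=7$, Proposition~\ref{prop:vanishing} gives $d(7)\geqslant5$. Propositions~\ref{prop:descent} and~\ref{prop:J} give $d(7)\leqslant6$. By Proposition~\ref{prop:first}, we have $d(7)=5$ if and only if $\sigma bc\neq0$.

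In the corollary, only the dimension of $H_{12k+6,8k+3}$ remains to be found. This group is annihilated by $\sigma$, so it is a quotient of $M_{12k+7,8k+4}$, which has dimension at most $1$ by Proposition~\ref{prop:period}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdamsJ} J.\,F. Adams. On the groups $J(X)$. IV. Topology 5 (1966) 21--71.

\bibitem{AdamsP} J.\,F. Adams. A periodicity theorem in homological algebra. Proc. Cambridge Philos. Soc. 62 (1966) 365--377.

\bibitem{APS} M.\,F. Atiyah, V.\,K. Patodi, I.\,M. Singer. Spectral asymmetry and Riemannian geometry. II, III. Math. Proc. Cambridge Philos. Soc. 78 (1975) 405--432 and 79 (1976) 71--99.

\bibitem{CT} J.\,F. Carlson, J. Th\'evenaz. Torsion endo-trivial modules. Algebr. Represent. Theory 3 (2000) 303--335.

\bibitem{DM} D.\,M. Davis, M. Mahowald. $v_1$- and $v_2$-periodicity in stable homotopy theory. Amer. J. Math. 103 (1981) 615--659.

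\bibitem{cells} S. Galatius, A. Kupers, O. Randal-Williams. Cellular $E_k$-algebras. arXiv:1805.07184.

\bibitem{GKRW} S. Galatius, A. Kupers, O. Randal-Williams. $E_\infty$-cells and general linear groups of finite fields. arXiv:1810.11931.

\bibitem{Hirsch} G. Hirsch. Quelques propri\'et\'es des produits de Steenrod. C. R. Acad. Sci. Paris 241 (1955) 923--925.

\bibitem{KP} D.\,S. Kahn, S.\,B. Priddy. Applications of the transfer to stable homotopy theory. Bull. Amer. Math. Soc. 78 (1972) 981--987.

\bibitem{LS} A. Lahtinen, D. Sprehn. Modular characteristic classes for representations over finite fields. arXiv:1607.01052.

\bibitem{Maazen} H. Maazen. Homology stability for the general linear group. Thesis, Utrecht, 1979.

\bibitem{May} J.\,P. May. A general algebraic approach to Steenrod operations. Lecture Notes in Math. 168, Springer (1970) 153--231.

\bibitem{MP} R.\,J. Milgram, S.\,B. Priddy. Invariant theory and $H^*(\GL_n(\bbF_p);\bbF_p)$. J. Pure Appl. Algebra 44 (1987) 291--302.

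\bibitem{Quillen} D. Quillen. On the cohomology and $K$-theory of the general linear groups over a finite field. Ann. of Math. 96 (1972) 552--586.

\bibitem{RW} O. Randal-Williams. A chromatic approach to homological stability. arXiv:2508.20629.

\bibitem{SI} N. Shimada, A. Iwai. On the cohomology of some Hopf algebra. Nagoya Math. J. 30 (1967) 103--111.

\bibitem{Singer} W.\,M. Singer. The transfer in homological algebra. Math. Z. 202 (1989) 493--523.

\bibitem{Szymik} M. Szymik. The third Milgram--Priddy class lifts. arXiv preprint, 2019.

\bibitem{Wang} K. Wang. Periodic families in the homology of $\GL_n(\bbF_2)$. arXiv:2601.12431.

\end{thebibliography}

\end{document}
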